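\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\J{{\mathcal J}}
\def\M{{\mathcal M}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\dd{{\mathbf d}}
\def\psitilde{{\tilde\psi}}

\newcommand\id{\operatorname{id}}
\newcommand\ch{\operatorname{ch}}
\newcommand\td{\operatorname{td}}
\newcommand\Jac{\operatorname{Jac}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{problem}[equation]{Problem}

\begin{document}

\title{Picard Bundles and Eliashberg's Problem for Curves of Compact Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

A Picard bundle is a vector bundle on a jacobian whose fibers are cohomology
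groups of line bundles on the curve \cite{mattuck}. In this note we use one to
give a short proof of Hain's solution \cite[Thm.~11.1]{hain} of Eliashberg's
problem over the moduli space $\M_{g,n}^c$ of curves of compact type. Let
$\eta_g$ be the class of the zero section of the universal jacobian, and let
$F_\dd$ be the section given by a divisor $\sum d_jx_j$ of degree $0$. Hain's
formula is
\begin{equation}
\label{eqn:hain}
F_\dd^\ast \eta_g = \frac{1}{g!}\bigg(\frac12\sum_{j=1}^n d_j^2\,\psi_j
- \sum_{P\subseteq I}\sum_{\{x_j,x_k\}\subseteq P} d_jd_k\,\delta_0^P
- \frac14\sum_{P\subseteq I}\sum_{h=1}^{g-1} d_P^2\,\delta_h^P\bigg)^g,
\end{equation}
in the notation of Section~\ref{sec:divisors}. He proved it in rational
cohomology. We prove it in the rational Chow ring, where it is due to Grushevsky
and Zakharov \cite{gz}.

The idea is as follows. Let $\ell$ be the class of the universal line bundle on
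the universal curve $\pi$ over the jacobian, and set
$\theta=-\frac12\pi_\ast(\ell^2)$. The class $\eta_g$ is the top Chern class of
a Picard bundle. Riemann--Roch writes it as $\theta^g/g!$ plus terms of degree
$k<2g$ in $\ell$. Pushing forward along multiplication by $2$ fixes $\eta_g$ and
$\theta^g$, but multiplies a term of degree $k$ by $2^{2g-k}$. So the extra terms
sum to zero, and none of them has to be computed. What remains is to square one
divisor on the universal curve.

The proofs in \cite{hain} and \cite{gz} start from a class $T$ defined by the
polarization, show that $\eta_g=T^g/g!$, and then compute $F_\dd^\ast T$. For
the first step Hain uses parallel forms on flat torus bundles and the Leray
spectral sequence. For the second he uses biextension line bundles, a formula of
Morita, a monodromy computation in the Torelli group, and test curves. Grushevsky
and Zakharov take the first step from the Fourier theory of Deninger and Murre
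\cite{dm}, and do the second with test curves and a basis of the Picard group.
Dudin \cite{dudin} shortened the second step by identifying $T$ with $\theta$, by
means of spin curves and Riemann--Roch. The formula is also contained in Pixton's
formula, proved by virtual localization in \cite{jppz}, and in its logarithmic
version, which Chiodo and Holmes \cite{ch} derive from Riemann--Roch for $r$th
roots on twisted curves.

Of all these tools we keep only Riemann--Roch, and we need only the leading term
$1$ of the Todd class. The polarization never appears. In particular, we do not
have to know that $\theta$ is a theta divisor, or that $\theta^g$ has degree $g!$
on a fiber.

\bigskip

\noindent{\it Sources of the argument:} The closest earlier works are
\cite{dudin} and \cite{ch}. Proposition~\ref{prop:top}, the idea of applying
Riemann--Roch to it, and the computation of $F_\dd^\ast\theta$ from a divisor
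twisted by boundary components are all in \cite{dudin}. Dudin obtains a longer
expression for $F_\dd^\ast\eta_g$, and remarks that he has no direct proof that
it agrees with (\ref{eqn:hain}). Section~\ref{sec:two} gives such a proof, and is
the main contribution of this note.

Chiodo and Holmes push a Thom--Porteous class forward from a space of $r$th roots
and take the constant term in $r$. Over $\M_{g,n}^c$ the underlying mechanism is
the same as ours. Here one endomorphism of the jacobian replaces their twisted
curves, their explicit formula for the Chern character, and the polynomiality in
$r$. Sorting cycles by their eigenvalues under multiplication maps is Beauville's
method \cite{beauville:chow}. It is applied to the Picard bundle of a single
curve in \cite{beauville:jac}, and is combined with the Fourier transform to
isolate $\theta^g/g!$ in \cite[Prop.~9.3]{bmp}. Hain \cite[\S4]{hain} already
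exploits the invariance of the zero section under push-forward. No result of
these papers is assumed below.

\bigskip

\noindent{\it Advice to the reader:} The proof consists of
Sections~\ref{sec:zero} and \ref{sec:reduction}. The sections before each of them
fix notation and recall standard facts. We do not treat the other topics of
\cite{hain}, namely divisor formulas beyond compact type and slope inequalities.

\section{Notation and Conventions}
\label{sec:conventions}

We work over the complex numbers and fix $g\ge2$ and $n\ge1$.\footnote{The case
$n=0$ of (\ref{eqn:hain}) follows from the case $n=1$, $d_1=0$. Indeed, pullback
along $p:\M_{g,1}^c\to\M_g^c$ is injective, since
$p_\ast(\psi_1\cdot p^\ast a)=(2g-2)a$.} Write $\M=\M_{g,n}^c$ for the stack of
stable $n$-pointed curves of genus $g$ whose dual graph is a tree. Let
$\pi:\cC\to\M$ be the universal curve, with sections $x_1,\dots,x_n$, which we
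also regard as divisors. For $S\to\M$, set $\cC_S=\cC\times_\M S$. We keep the
symbols $\pi$ and $x_j$ after base change. A line bundle on $\cC_S$ has {\em
multidegree $0$} if it has degree $0$ on every component of every geometric fiber.

Chow groups $CH^\bullet$ have rational coefficients. The stacks whose Chow groups
we use are quotients of smooth varieties by linear algebraic groups, and we push
forward only along representable projective morphisms. The intersection theory of
\cite{fulton} holds in this setting by \cite{eg:chow,eg:rr}. Besides the
projection formula and the compatibility of $\pi_\ast$ with base change, we use
three textbook results. In each, $S$ is smooth over $\M$.
\begin{enumerate}

\item[(A)] {\em Cohomology and base change} \cite[\S5]{mumford}. If a line bundle
$N$ on $\cC_S$ has no non-zero section on any geometric fiber, then
$\pi_\ast N=0$, and $R^1\pi_\ast N$ is a vector bundle whose formation commutes
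with every base change.

\item[(B)] {\em Top Chern classes} \cite[Prop.~14.1]{fulton}. If the zero scheme
of a section of a rank $r$ vector bundle $E$ on $S$ has pure codimension $r$,
then its class is $c_r(E)$.

\item[(C)] {\em Grothendieck--Riemann--Roch} \cite[Thm.~15.2]{fulton}. For a line
bundle $N$ on $\cC_S$,
$$
\ch(\pi_\ast N)-\ch(R^1\pi_\ast N)=\pi_\ast\big(e^{c_1(N)}\td_\pi\big),
$$
where $\td_\pi=1+\cdots$ is the pullback from $\cC$ of the Todd class of
$T_\cC-\pi^\ast T_\M$.

\end{enumerate}

\section{Eliashberg's Problem}

\subsection{The universal jacobian}

The functor that takes $S\to\M$ to the group of line bundles of multidegree $0$
on $\cC_S$, trivialized along $x_1$, is represented by an abelian scheme
$\J\to\M$ of relative dimension $g$ \cite[\S\S8.1, 9.2, 9.4]{blr}. Let $\cL$ be
the universal line bundle on $\cC_\J$, and set
$$
\ell=c_1(\cL),\qquad \theta=-\tfrac12\,\pi_\ast(\ell^2)\in CH^1(\J).
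$$
As on any abelian scheme, multiplication by two, $[2]:\J\to\J$, is finite and
flat of degree $2^{2g}$. It is the map that classifies $\cL^{\otimes2}$, so
\begin{equation}
\label{eqn:double}
(\id\times[2])^\ast\ell=2\ell.
\end{equation}

\subsection{Eliashberg's question}

Let $Z\subset\J$ be the zero section and $\eta_g\in CH^g(\J)$ its class. Fix
$\dd=(d_1,\dots,d_n)\in\Z^n$ with $\sum_j d_j=0$. Over the locus of smooth
curves, the rule
$$
[C;x_1,\dots,x_n]\mapsto\cO_C\Big(\sum_j d_jx_j\Big)\in\Jac C
$$
defines a section of $\J$. It extends to a section $F_\dd:\M\to\J$, which we
construct in Section~\ref{sec:reduction}. The extension is unique because
$\J\to\M$ is separated.

\begin{problem}[Eliashberg, for curves of compact type]
Express $F_\dd^\ast\eta_g$ in terms of the standard classes on $\M$.
\end{problem}

\section{The Class of the Zero Section}
\label{sec:zero}

\subsection{The Picard bundle}

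Let $L$ be a line bundle of multidegree $0$ on a fiber $C$ of $\pi$. A section of
$L$ that vanishes at a point vanishes on each component through that point. Since
$C$ is connected,
\begin{equation}
\label{eqn:nowhere}
\text{a non-zero section of $L$ vanishes nowhere.}
\end{equation}
Hence $h^0(L(-x_1))=0$, and $h^1(L(-x_1))=g$ by Riemann--Roch on $C$. By (A),
$\pi_\ast\cL(-x_1)=0$, and the {\em Picard bundle}
$$
\cE:=R^1\pi_\ast\cL(-x_1)
$$
is a vector bundle of rank $g$ on $\J$.

\begin{proposition}[{cf.\ \cite[\S3]{dudin}}]
\label{prop:top}
We have $\eta_g=c_g(\cE)$.
\end{proposition}

\begin{proof}
Since $\cL$ is trivialized along $x_1$, the connecting map of
$$
0\to\cL(-x_1)\to\cL\to\cL|_{x_1}\to0
$$
is a section $s$ of $\cE$. These three sheaves are flat over $\J$, so each
morphism $f:S\to\J$ from a scheme gives an exact sequence
$$
H^0(\cC_S,\cL_S)\longrightarrow H^0(S,\cO_S)
\xrightarrow{\ f^\ast s\ } H^0(S,f^\ast\cE).
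$$
Thus $f^\ast s=0$ if and only if $\cL_S$ has a section equal to $1$ along $x_1$.
By (\ref{eqn:nowhere}), this happens if and only if $\cL_S$ is trivial, that is,
if and only if $f$ factors through $Z$. So $Z$ is the zero scheme of $s$, and (B)
applies.
\end{proof}

\subsection{Multiplication by two}
\label{sec:two}

Say that $a\in CH^\bullet(\J)$ has {\em weight $k$} if $[2]^\ast a=2^ka$. Let
$W_k$ be the span of the classes of weights $0,1,\dots,k$. Since $[2]^\ast$ is a
ring homomorphism, weights add under products, and $W_jW_k\subseteq W_{j+k}$. We
do not need to know that the $W_k$ exhaust the Chow ring.

If $t$ is pulled back to $\cC_\J$ from $\cC$, then $(\id\times[2])^\ast t=t$. So
(\ref{eqn:double}) and base change show that
\begin{equation}
\label{eqn:weight}
\pi_\ast(\ell^k\,t)\text{ has weight }k.
\end{equation}
In particular, $\theta$ has weight $2$.

\begin{lemma}
\label{lem:leading}
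For all $r\ge1$, we have $c_r(\cE)\in\theta^r/r!+W_{2r-1}$.
\end{lemma}

\begin{proof}
Write $e^{-x_1}\td_\pi=t_0+t_1+\cdots$, where $t_i$ has codimension $i$. Each
$t_i$ is pulled back from $\cC$, and $t_0=1$. By (C),
$$
\ch_i(\cE)=-\sum_{k=0}^{i+1}\frac1{k!}\,\pi_\ast(\ell^k\,t_{i+1-k}).
$$
So (\ref{eqn:weight}) gives
$$
\ch_1(\cE)\in\theta+W_1\subseteq W_2,\qquad
\ch_i(\cE)\in W_{i+1}\subseteq W_{2i-1}\quad(i\ge2).
$$
By Newton's identities, $c_r$ is $\ch_1^r/r!$ plus a linear combination of
products $\ch_{i_1}\cdots\ch_{i_p}$ in which $i_1+\dots+i_p=r$ and some index is
at least $2$. For $\cE$, the first term lies in $\theta^r/r!+W_{2r-1}$ and all
the others lie in $W_{2r-1}$.
\end{proof}

\begin{proposition}
\label{prop:zero}
In $CH^g(\J)$ we have $\eta_g=\theta^g/g!$.
\end{proposition}

\begin{proof}
Since $[2]_\ast[2]^\ast=2^{2g}$, the map $[2]_\ast$ multiplies a class of weight
$k$ by $2^{2g-k}$. It therefore fixes $\theta^g$, which has weight $2g$. It also
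fixes $\eta_g$, because $[2]$ restricts to the identity of $Z$. So it fixes
$\eta_g-\theta^g/g!$, which lies in $W_{2g-1}$ by Proposition~\ref{prop:top} and
Lemma~\ref{lem:leading}. But $W_{2g-1}$ is spanned by eigenvectors of $[2]_\ast$
with eigenvalues among $2,4,\dots,2^{2g}$, so its only fixed vector is $0$.
\end{proof}

\begin{remark}
The known relation $\theta^{g+1}=0$ also follows. Since $c_{g+1}(\cE)=0$,
Lemma~\ref{lem:leading} puts $\theta^{g+1}$ in $W_{2g+1}$, while its weight is
$2g+2$.
\end{remark}

\section{Divisor Classes}
\label{sec:divisors}

Set $I=\{x_1,\dots,x_n\}$. For $P\subseteq I$, set $P^c=I-P$ and
$d_P=\sum_{x_j\in P}d_j$.

Let $\psitilde_j$ be the class of the cotangent line at $x_j$, that is, of the
conormal bundle of the section $x_j$. Hain's class $\psi_j$ is the pullback of
the cotangent class of $\M_{g,1}^c$ along the map that forgets all points but
$x_j$.

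Each node of a curve of compact type cuts it into two connected {\em sides}. A
side has {\em type} $(h,P)$ if it has genus $h$ and $P$ is its set of marked
points. The types that occur are those with $0\le h\le g$, subject to $|P|\ge2$
when $h=0$ and to $|P^c|\ge2$ when $h=g$. Sums over types are restricted to
these. The curves with a side of type $(h,P)$ form an irreducible divisor
$\Delta_h^P=\Delta_{g-h}^{P^c}$ in $\M$, with class $\delta_h^P$. The types with
$x_1\notin P$ form a set $\Sigma$ that lists each boundary divisor once. The two
kinds of $\psi$ class are related by the standard formula \cite[p.~161]{ac}
\begin{equation}
\label{eqn:psi}
\psitilde_j=\psi_j+\sum_{P\ni x_j}\delta_0^P.
\end{equation}

The sides of type $(h,P)$ sweep out a divisor $Y_h^P$ in $\cC$, which maps onto
$\Delta_h^P$ with one-dimensional fibers. If a divisor $G$ on $\cC$ has degree
$a$ on the generic fiber of this map, then
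\begin{equation}
\label{eqn:vertical}
\pi_\ast(G\cdot Y_h^P)=a\,\delta_h^P.
\end{equation}

We also need the local structure of these divisors. In the universal deformation
of a pointed curve $C$, each node $q$ has an equation $uv=z_q$, where the $z_q$
are part of a coordinate system on the base \cite[Ch.~XI]{acg}. The divisor of
$z_q$ on the total space is $Y_A+Y_B$, where $Y_A$ and $Y_B$ are swept out by the
two sides $A$ and $B$ of $q$. Over this base, $Y_h^P$ is the sum of the $Y_A$
over all sides $A$ of type $(h,P)$ in $C$. The divisor $Y_A$ meets $B$ only at
$q$, and transversally, and likewise for $Y_B$ and $A$. Since $Y_A+Y_B$ is
principal, on a component $X$ of $C$ we have
\begin{equation}
\label{eqn:degrees}
\deg_XY_A=
\begin{cases}
\phantom{-}1&\text{if }q\in X\subseteq B,\\
-1&\text{if }q\in X\subseteq A,\\
\phantom{-}0&\text{if }q\notin X.
\end{cases}
\end{equation}

\section{Solution of Eliashberg's Problem over $\M_{g,n}^c$}

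\begin{theorem}[Hain \cite{hain}, Grushevsky--Zakharov \cite{gz}]
\label{thm:main}
Let $g\ge2$, and let $\dd\in\Z^n$ satisfy $\sum_jd_j=0$. Then formula
(\ref{eqn:hain}) holds in $CH^g(\M_{g,n}^c)$, and hence in
$H^{2g}(\M_{g,n}^c,\Q)$.
\end{theorem}

\subsection{Reduction to the square of a divisor}
\label{sec:reduction}

By Proposition~\ref{prop:zero}, it suffices to compute $F_\dd^\ast\theta$.
Consider the divisors
$$
D_0=\sum_{j=1}^nd_jx_j\quad\text{and}\quad
D=D_0+\sum_{(h,P)\in\Sigma}d_P\,Y_h^P
$$
on $\cC$. The coefficient $d_P$ is the degree of $D_0$ on a side of type $(h,P)$.

\begin{lemma}
\label{lem:twist}
The line bundle $\cO(D)$ has multidegree $0$.
\end{lemma}

\begin{proof}
Root the dual tree of a fiber at the component that contains $x_1$. For a
component $X$, let $A(X)$ be the union of $X$ and its descendants, and let $a(X)$
be the degree of $D_0$ on $A(X)$. The sides that do not contain $x_1$ are the
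$A(X)$ with $X$ not the root, and $Y_{A(X)}$ has coefficient $a(X)$ in $D$. If
$X$ is the root, then $a(X)=0$. So for every $X$, (\ref{eqn:degrees}) gives
\[
\deg_XD=\deg_XD_0+\sum_{X'\text{ a child of }X}a(X')-a(X)=0.\qedhere
\]
\end{proof}

The line bundle $\cO(D)\otimes\pi^\ast x_1^\ast\cO(-D)$ therefore defines a
section of $\J$ over all of $\M$. Since $D=D_0$ over the locus of smooth curves,
this section is $F_\dd$.

\begin{proposition}
\label{prop:pullback}
In $CH^1(\M)$ we have
$$
F_\dd^\ast\theta=\frac12\sum_{j=1}^nd_j^2\,\psitilde_j
-\frac12\sum_{(h,P)\in\Sigma}d_P^2\,\delta_h^P.
$$
\end{proposition}

\begin{proof}
The pullback of $\ell$ along $\id\times F_\dd$ is $D-\pi^\ast b$, where
$b=x_1^\ast D$. Since $\pi_\ast D=0$ and $\pi_\ast1=0$, base change and the
projection formula give
$$
-2F_\dd^\ast\theta=\pi_\ast\big((D-\pi^\ast b)^2\big)=\pi_\ast(D^2).
$$
By (\ref{eqn:vertical}) and Lemma~\ref{lem:twist}, $\pi_\ast(D\cdot Y_h^P)=0$ and
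$\pi_\ast(D_0\cdot Y_h^P)=d_P\,\delta_h^P$. Hence
\begin{equation}
\label{eqn:square}
\pi_\ast(D^2)=\pi_\ast(D\cdot D_0)
=\pi_\ast(D_0^2)+\sum_{(h,P)\in\Sigma}d_P^2\,\delta_h^P.
\end{equation}
The sections $x_j$ are disjoint and $\pi_\ast(x_j^2)=-\psitilde_j$, so
$\pi_\ast(D_0^2)=-\sum_jd_j^2\,\psitilde_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:zero} gives $F_\dd^\ast\eta_g=(F_\dd^\ast\theta)^g/g!$. It
remains to put Proposition~\ref{prop:pullback} in Hain's notation. Note that
$d_P^2=d_{P^c}^2$. A boundary divisor either equals $\Delta_0^P$ for exactly one
$P$, or occurs exactly twice among the $\Delta_h^P$ with $1\le h\le g-1$.
Substituting (\ref{eqn:psi}), we get
$$
F_\dd^\ast\theta=\frac12\sum_{j=1}^nd_j^2\,\psi_j
-\frac12\sum_{P\subseteq I}\Big(d_P^2-\sum_{x_j\in P}d_j^2\Big)\delta_0^P
-\frac14\sum_{P\subseteq I}\sum_{h=1}^{g-1}d_P^2\,\delta_h^P.
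$$
Since $d_P^2-\sum_{x_j\in P}d_j^2$ is twice the sum of $d_jd_k$ over the
two-element subsets $\{x_j,x_k\}$ of $P$, this is the class in parentheses in
(\ref{eqn:hain}). The cycle class map gives the formula in cohomology.
\end{proof}

\subsection{A variant}

Hain also considers vectors $\dd$ with $\sum_jd_j=(2g-2)m$, where $m\in\Z$, and
the section $F_\dd$ given by $\sum_jd_jx_j-mK_C$. Let $K$ be the class of the
relative dualizing sheaf of $\pi$, and take $D_0=\sum_jd_jx_j-mK$. Its degree on
a side of type $(h,P)$ is $d_P-(2h-1)m$. With this number in place of $d_P$, the
proofs of Lemma~\ref{lem:twist} and (\ref{eqn:square}) are unchanged. Expanding
$\pi_\ast(D_0^2)$, we find that $F_\dd^\ast\eta_g=(F_\dd^\ast\theta)^g/g!$ with
$$
F_\dd^\ast\theta=-\frac{m^2}{2}\,\pi_\ast(K^2)
+\sum_{j=1}^n\Big(md_j+\frac{d_j^2}{2}\Big)\psitilde_j
-\frac12\sum_{(h,P)\in\Sigma}\big(d_P-(2h-1)m\big)^2\delta_h^P.
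$$
Compare \cite[Thm.~11.5]{hain}.

\end{document}
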